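\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\rr}{\mathsf r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tV}{\tilde V}

\begin{document}
\title[Onset of wave drag]{Onset of Wave Drag for Transonic Potential Flows in Nozzles With an Obstacle Inside}
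\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of subsonic flows in a nozzle ends at a critical mass flux $m_c$, where the flow becomes sonic. For a slightly larger flux $m_c+\delta$, Lock's law predicts a shock with wave drag of order $\delta^4$. We consider plane potential flows of bounded variation, with arbitrary compressive shocks, in a fixed $L^\infty$ neighborhood of a nondegenerate critical flow. We prove that their drag is at most $C_n(|\delta|^n+\omega^{24/5})$ for every $n$, where $\omega$ measures the failure of a one-sided H\"older bound for the speed along the wall. Hence Lock's law fails under its own scaling assumptions. If the one-sided bound holds, the drag vanishes to infinite order, and the flow agrees to all orders with the formal continuation of the subsonic flows.
\\[3mm]{\bf Keywords:} Transonic flows, Potential equation, Nozzles, Critical mass flux, Wave drag, Relative entropy
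\end{abstract}
\maketitle

\section{Introduction and main results}

Steady irrotational motion of a polytropic gas in the plane is governed by
\begin{equation}\label{eq}
\Div(\rho\bu)=0,\qquad \bu=\nabla\varphi,\qquad
\rho=\Big(\frac{\gamma+1}{2}-\frac{\gamma-1}{2}q^2\Big)^{\frac1{\gamma-1}},
\end{equation}
where $q=|\bu|$ and $\gamma>1$. The pressure is $p=\rho^\gamma/\gamma$ and the sound speed is $c_s=\rho^{(\gamma-1)/2}$. In these units the flow is subsonic where $q<1$ and supersonic where $q>1$.

Let $\Omega\subset\mathbb R^2$ be a smooth nozzle whose two ends are straight and parallel to the $x_1$-axis. It may contain finitely many smooth obstacles. We impose
\begin{equation}\label{bc}
\bu\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad
\int_{\Omega\cap\{x_1=t\}}\rho u_1\,dx_2=m\ \text{ for large }|t|.
\end{equation}
A Lipschitz weak solution $\varphi$ of \eqref{eq}--\eqref{bc} is called an \emph{admissible flow} if $\bu\in BV_{loc}(\overline\Omega)$ and the density increases as the gas crosses the jump set $\mathcal J$ of $\bu$. Nothing is assumed on the number or the shape of the shocks. The \emph{wave drag} is
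\[
\cD=\int_{\mathcal J}\big|[\rho(\bu\cdot\mathbf N)^2+p]\big|\,d\mathcal H^1,
\]
where $\mathbf N$ is the normal to $\mathcal J$ and $[\,\cdot\,]$ is the jump. This is the total defect in the momentum balance, which is the source of drag in potential flow. Near the sonic state it is comparable to $\int_{\mathcal J}|[\bu]|^3d\mathcal H^1$.

The problem of subsonic flows in nozzles goes back to Bers \cite{Bers}. Existence up to a critical flux was proved in \cite{XX,DXY}. Ma, Wang and Xie \cite{MWX} treated three-dimensional nozzles with an obstacle and a force, up to a critical compressibility, and obtained the low Mach number limit and the far field rates. For a polytropic gas without force, raising the compressibility is equivalent to raising the flux. The limiting subsonic-sonic flows are studied in \cite{CDSW,XX,WX}.

Much less is known past the critical value. Morawetz \cite{Mo56} showed that a smooth transonic flow past a profile is in general destroyed by a perturbation of the profile, so shocks are expected. She proposed to construct weak solutions by compensated compactness \cite{Mo85}. See \cite{CSW} for a conditional result, \cite{CGS} for supersonic far fields with $\gamma=3$, and the survey \cite{Chen}. These works do not say how strong the shocks are. The classical answer is due to Lock \cite{Lock}. If the critical value is exceeded by $\delta$, the supersonic pocket has height of order $\delta$. A shock of strength $\delta$ closing the pocket then gives $\cD\sim\delta^4$. In contrast, computations with the low Mach number series \cite{VG} suggested that flows might remain free of shocks somewhat beyond the critical value. We know of no rigorous estimate for the rate at which the drag sets in. Such an estimate is the subject of this paper.

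Our first assumption describes the end of the subsonic range.
\begin{itemize}
\item[(A)] As $m\uparrow m_c$, the uniformly subsonic flows converge uniformly to a flow $\bu_c$. Its speed $q_c$ equals $1$ at finitely many points of $\partial\Omega$, and is bounded away from $1$ outside any neighborhood of them. At these points the solid is convex with nonzero curvature.
\end{itemize}
The following preparatory result continues the subsonic flows formally.

\begin{theorem}\label{T1}
Assume {\rm(A)}. Then $\bu_c\in C^\infty(\overline\Omega)$. For small $|\delta|$ there are fields $\bar\bu_\delta=\nabla\bar\varphi_\delta$, with all derivatives in $\delta$ and in space bounded, such that $\bar\bu_0=\bu_c$ and $\bar\bu_\delta\cdot\mathbf n=0$ on $\partial\Omega$. They satisfy \eqref{eq}, and the flux condition with $m=m_c+\delta$, up to errors which are uniformly $O(|\delta|^n)$ for every $n$, together with all derivatives.
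\end{theorem}

Near a sonic point let $x$ be the arclength on the wall, increasing downstream. The second assumption is nondegeneracy.
\begin{itemize}
\item[(B)] $\partial_x^2q_c<0$ at each sonic point.
\end{itemize}
Fix any $h_0\in(0,\frac12)$ so small that $|\partial_xq_c|\le1$ within distance $h_0$ of the sonic points. For an admissible flow define
\begin{equation}\label{omega}
\omega=\operatorname*{ess\,sup}_{x<x'}\big(q(x')-q(x)-(x'-x)^{3/5}\big)_+,
\end{equation}
where $x,x'$ are wall points within distance $h_0$ of the same sonic point. Only steep \emph{expansions} on the wall contribute to $\omega$. A drop of the speed at a shock does not. Clearly
\begin{equation}\label{omega2}
\omega\le2\|q-q_c\|_{L^\infty(\partial\Omega)}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{T2}
Assume {\rm(A)} and {\rm(B)}. There is $\epsilon_0>0$ such that every admissible flow with flux $m_c+\delta$ and $\|\bu-\bu_c\|_{L^\infty(\Omega)}\le\epsilon_0$ satisfies
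\begin{equation}\label{main}
\cD\le C_n\big(|\delta|^n+\omega^{24/5}\big),\qquad
\|\bu-\bar\bu_\delta\|_{L^2(\Omega')}\le C_{n,\Omega'}\big(|\delta|^n+\omega^2\big)
\end{equation}
for every $n$ and every bounded $\Omega'\subset\Omega$. The constants do not depend on the flow, and in particular not on its total variation.
\end{theorem}

\begin{corollary}\label{C1}
Assume {\rm(A)} and {\rm(B)}. Consider admissible flows with fluxes $m_c+\delta$ which converge uniformly to $\bu_c$ along a sequence $\delta\downarrow0$.

{\rm(i)} Suppose that on the wall near the sonic points $q(x+h)-q(x)\le Ch^\alpha$ for $h>0$, with fixed $C$ and $\alpha>3/5$. Then $\cD$ and $\|\bu-\bar\bu_\delta\|_{L^2(\Omega')}$ are $O(\delta^n)$ for every $n$. In particular, no shock can have both its strength and its length bounded below by a power of $\delta$.

{\rm(ii)} If only $\|q-q_c\|_{L^\infty(\partial\Omega)}=o(\delta^{5/6})$, then $\cD=o(\delta^4)$.
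\end{corollary}

\begin{remark}
In Lock's picture $q-q_c=O(\delta)$, so (ii) excludes it. The hypothesis of (i) concerns the wall only. It allows the transonic scaling, in which the speed changes by $\delta$ over a length $\delta^{3/2}$. It also allows an expansion like $h|\log h|$ behind the foot of a shock.
\end{remark}

\begin{remark}
Part (i) is compatible with \cite{Mo56}. Shocks may be present for every $\delta>0$, but no order of the expansion at $m_c$ detects them.
\end{remark}

\begin{remark}
Theorem \ref{T2} is an a priori estimate. We do not prove that admissible flows exist for $\delta>0$. We also do not know whether the term with $\omega$ can be removed. It is needed at one place only, to bound a boundary term in Section \ref{pocket}.
\end{remark}

We now describe the proof. The flow is compared with its own low frequency part by relative entropy, as introduced in \cite{Daf,DiP}; see \cite{El} for unsteady potential flow. The difficulty is that no entropy is convex across the sonic line, and that the cubic part of the relative momentum flux has no sign. Two positivity properties replace convexity.

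First, the curvature of the wall produces source terms in the other entropy laws. A combination of two such laws cancels the cubic part exactly, and leaves positive terms both inside and on the wall. Second, multiplying two entropy laws by the potential and the stream function gives a positive quartic expression (Lemma \ref{pos}). It controls the subsonic region and the large deviations. Multiplication by a potential is a quantitative form of the div-curl lemma \cite{Ta,GP}. The entropies come from Chaplygin's equation as in \cite{Mo85,OHW,CSW}, and the ends of the nozzle are handled by exponential weights as in \cite{MWX}. Together these estimates show that closeness to $\bar\bu_\delta$ at a scale $r$ implies closeness at the scale $r/2$.

Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} constructs the entropies, and Section \ref{S4} separates low and high frequencies. The energy estimates are in Section \ref{S5}, and the iteration is in Section \ref{S6}.

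\section{The critical flow and approximate solutions}\label{S2}

Put $\Gamma=\sqrt{\gamma+1}$, and let $\kappa>0$ be the curvature of the wall near a sonic point, divided by $\Gamma$. Define
\[
\sigma=\int_1^q\frac{\rho}{q}\,dq,\qquad
\Lambda(\sigma)=\frac{q^2/c_s^2-1}{\Gamma^2\rho^2}=\sigma+O(\sigma^2).
\]
Two inequalities are used repeatedly. The first is elementary:
\begin{equation}\label{unc}
\int_0^lf^2dy\le C\int_0^l\big(h^{-1}yf^2+h^2f_y^2\big)dy,\qquad0<h\le l/2.
\end{equation}
The second is the anisotropic Morrey inequality on the unit square \cite[\S10]{BIN}, valid since $\frac38+\frac12<1$:
\begin{equation}\label{mor}
\osc f\le C\big(\|f_x\|_{L^{8/3}}+\|f_y\|_{L^2}\big).
\end{equation}
On $(-l,l)\times(0,l)$ let $\|f\|_*^2=\int(yf_x^2+f_y^2+f^2)$. Applying \eqref{unc} to Fourier modes in $x$ gives $\|f\|_{H^{2/3}}\le C\|f\|_*$. Hence $\|f\|_{L^6}\le C\|f\|_*$, and by compactness
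\begin{equation}\label{ehr}
\|f\|_{L^4}+\|f(\cdot,0)\|_{L^2}\le\epsilon\|f\|_*+C_\epsilon\|y^{1/2}f\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1.} Consider the subsonic flows with $m$ near $m_c$. Near a sonic point use as coordinates $x,y$ the potential and $\Gamma$ times the stream function. Then $U=-\sigma>0$ solves Chaplygin's equation
\[
F(U)_{xx}+U_{yy}=0\ \text{ in }(-l,l)\times(0,l),\qquad U_y=\kappa/q\ \text{ on }y=0,
\]
where $F'(U)=-\Lambda(-U)$, and the arclength on the wall has derivative $1/q$ in $x$. Near the other three sides the flows are uniformly subsonic, so all derivatives are bounded there. The maximum principle gives $U\ge cy$.

Write $U=g(X)$ with $g(X)=(1-e^{-AX})/A$, where $A$ is large and $l$ is so small that $AU\le\frac12$. Then
\[
F'X_{xx}+X_{yy}+H(X)X_x^2-AX_y^2=0,\qquad H'=g'(F'''g'-2AF'')<0.
\]
Differentiating in $x$ shows that $X_x$ has no positive interior maximum and no negative interior minimum. On $y=0$ one has $X_{xy}=X_y(A+O(1))X_x+O(1)$ with $X_y\ge c$. Hence $|U_x|\le C$.

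\emph{Step 2.} Let $U_j=\partial_x^jU$. Differentiate the equation $j$ times in $x$, test with $U_j$, and integrate by parts in $x$ the terms linear in $U_{j+1}$. For $j=1$ this gives $\|U_1\|_*\le C$. For $j=2$, using \eqref{ehr}, it gives $\|U_2\|_*^2\le C+C\int|U_2|^3$. Since $U_1$ is bounded, $\int U_2^4dx\le C+C\int U_3^2dx$ for each $y$. Therefore
\[
\int|U_2|^3\le C_h+3\int_{y<h}yU_2^2|U_{2,y}|\le C_h+Ch^{1/2}\|U_2\|_*^2,
\]
and $\|U_2\|_*\le C$. For $j\ge3$ assume $\|U_i\|_*\le C$ for $i<j$. Then $U_{j-1}$ is bounded in $L^6$, and $U_i$ is bounded for $i\le j-2$ by \eqref{mor}. The energy identity gives
\[
\|U_j\|_*^2\le C\big(1+\|U_j\|_{L^4}^2+\|U_j(\cdot,0)\|_{L^2}^2\big),
\]
and \eqref{ehr} closes the induction. Derivatives in $y$ are bounded through the equation. Thus $\bu_c$ is smooth, and $1-q_c\ge c\operatorname{dist}(\cdot,\partial\Omega)$ near the sonic points.

\emph{Step 3.} Insert $\varphi_c+\sum\delta^j\varphi_j$ into \eqref{eq}--\eqref{bc}. Each $\zeta=\varphi_j$ has to solve
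\[
\Div(\mathsf A\nabla\zeta+\mathbf F)=0,\qquad\partial_{\mathbf n}\zeta=0,\qquad
\mathsf A=\rho_c(I-c_s^{-2}\bu_c\otimes\bu_c),
\]
with $\mathsf A\nabla\zeta+\mathbf F$ of zero flux. Here $\mathbf F=-\rho_c\bu_c/m_c$ for $j=1$. For $j>1$, $\mathbf F$ is determined by the earlier terms. By induction it is tangent to the wall and bounded with all derivatives.

Solve this problem with $\mathsf A+\epsilon I$ in truncated nozzles, with the natural boundary condition. In coordinates $x,y$ along and normal to the wall, near a sonic point, $\mathsf A^{11}\ge cy$, $\mathsf A^{12}=O(y)$ and $\mathsf A^{22}\ge c$. Test with $\zeta$ times a slowly decaying exponential weight. In the ends, the zero flux and Poincar\'e's inequality on cross sections absorb the derivative of the weight, as in \cite[Section 3]{MWX}. Near a sonic point, the tangential part of $\mathbf F\cdot\nabla\zeta$ is integrated by parts. This bounds the energy locally, uniformly in $\epsilon$, in the truncation and along the nozzle.

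Next differentiate $i$ times in $x$, test with $\partial_x^i\zeta$, and integrate by parts the terms with derivatives of $\mathsf A^{11}$. One gets
\[
\|\partial_x^i\zeta\|_*^2\le C\Big(1+\|\partial_x^i\zeta\|_{L^2}^2+\sum_{i'<i}\|\partial_x^{i'}\zeta\|_*^2\Big).
\]
By \eqref{ehr} and the equation, all derivatives of $\zeta$ are uniformly bounded, and we can pass to the limit. Let $\bar\varphi_\delta$ be a Borel sum of the series.
\end{proof}

\section{Entropies near the sonic state}\label{S3}

From now on $x$ is the arclength on the wall near a sonic point, $y$ is $\Gamma$ times the distance to the wall, and $J=1+\kappa(x)y$. Let $u_\parallel,u_\perp$ be the velocity components in these directions. Put
\[
V=(u,v)=\Big(u_\parallel-1,\frac{\rho u_\perp}\Gamma\Big),\qquad
G(V)=\Big(\frac{u_\perp}\Gamma,\frac{1-\rho u_\parallel}{\Gamma^2}\Big).
\]
Only small $V$ will occur. With $\mathbf e=(1,0)$, the equations say that $\Phi=(\varphi,\psi)$, where $\psi$ is a multiple of the stream function, satisfies
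\begin{equation}\label{sys}
\Phi_x=J(V+\mathbf e),\qquad\Phi_y=G(V),\qquad\psi=0\ \text{ on }y=0.
\end{equation}
Assign order $1$ to $u$ and order $\frac32$ to $v$. Then $G_1-v$ has order $\frac52$ and $G_2-u^2/2$ has order $3$. We refer to $G=(v,u^2/2)$ as the \emph{model}.

An \emph{entropy pair} is a pair $(\eta,Q)$ of smooth functions of $V$ with $Q'=\eta'G'$. Set $\Sigma=\eta'\cdot(V+\mathbf e)-\eta$. The $BV$ chain rule \cite[Theorem 3.96]{AFP} gives
\[
\partial_y(J\eta)-\partial_xQ=\mu_\eta-\kappa\Sigma,
\]
where $\mu_\eta$ is a measure on the jump set. The tangential momentum gives the pair
\[
\eta^0=uv,\qquad Q^0=\tfrac12v^2+\tfrac13u^3+(\text{order }4),\qquad\Sigma^0=v+uv.
\]
We write $\mu=\mu_{\eta^0}$.

Let $\vartheta=\Gamma^{-1}\arctan(u_\perp/u_\parallel)$. If $\alpha(\sigma,\vartheta)$ and $\beta(\sigma,\vartheta)$ satisfy $\beta_\vartheta=\alpha_\sigma$ and $\beta_\sigma=\Lambda\alpha_\vartheta$, then differentiation shows that
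\begin{equation}\label{ent}
\eta=\alpha(1+u)-\Gamma^2\beta v,\qquad Q=\alpha G_1+\beta\rho u_\parallel
\end{equation}
is an entropy pair, with $\eta_u=\alpha+\rho\alpha_\sigma$ and $\eta_v=\alpha_\vartheta/\rho-\Gamma^2\beta$. By the theory of simple turning points \cite[Ch.~11, Theorem 3.1]{Ol}, for $0<\nu\le\nu_0$ the equation $A''+\nu^{-3}\Lambda A=0$ has a solution $A_\nu$ on a fixed neighborhood of $0$ such that
\begin{equation}\label{airy}
|A_\nu|\le C(1+|\sigma|/\nu)^{-1/4},\qquad|A_\nu'|\le C\nu^{-1}(1+|\sigma|/\nu)^{1/4},
\end{equation}
and $A_\nu(\nu t)\to\Ai(-t)$ in $C^\infty_{loc}$ as $\nu\to0$. Let $(\eta^\nu,Q^\nu)$ be the pair \eqref{ent} with
\[
\alpha=A_\nu(\sigma)\cos(\nu^{-3/2}\vartheta),\qquad\beta=\nu^{3/2}A_\nu'(\sigma)\sin(\nu^{-3/2}\vartheta).
\]
Then
\begin{equation}\label{lim}
\eta^\nu(\nu u,\nu^{3/2}v)\to\Ai(-u)\cos v\quad\text{in }C^\infty_{loc}.
\end{equation}

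\begin{lemma}\label{shock}
The measure $\mu$ is nonnegative and comparable to the measure defining $\cD$. Moreover $|\mu_{\eta^\nu}|\le C\nu^{-11/4}\mu$.
\end{lemma}
\begin{proof}
Join the upstream velocity to the downstream velocity by a segment. On it the component $u_T$ tangent to the shock is constant, and the normal component $u_N$ decreases. The flux $\mathsf j=\rho u_N$ has the same value $\mathsf j_0$ at both ends. So $u_N=c_s$ somewhere on the segment. It follows that $u_T^2\le C\max|\sigma|$, that $\mathsf j$ is uniformly concave in $u_N$, and that $du\approx d\sigma\approx du_N$. Since $Q'=\eta'G'$, the density of $\mu_\eta$ is
\[
\int\eta_v\,d\mathsf j=-\int(\mathsf j-\mathsf j_0)\,d\eta_v,
\]
up to a positive factor of size one which does not depend on $\eta$. For $\eta_v=u$ this is comparable to $|[\bu]|^3$. So is $[\rho u_N^2+p]=\int u_N\,d\mathsf j$. Finally $|d\vartheta|\le C|u_T||d\sigma|$, and \eqref{airy} gives
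$|d\eta^\nu_v|\le C\nu^{-11/4}(1+|u_T||\sigma|^{-1/4})|d\sigma|$.
The average of $|u_T||\sigma|^{-1/4}$ on the segment is bounded.
\end{proof}

Let $\tV=(\tilde u,\tilde v)$ be a second state, and let $Y>0$ satisfy $|\tilde u|+|\tilde v|^{2/3}\le CY$. Denote
\begin{gather*}
(a,b)=V-\tV,\qquad R=Y+|a|+|b|^{2/3},\\
e_0=b^2+Ya^2,\qquad e=b^2+Ra^2.
\end{gather*}
Note that $e\le2R^3$ and $e/R\le e_0/Y$. Let $f(V|\tV)=f(V)-f(\tV)-f'(\tV)(V-\tV)$. If $f$ has order $j$, then $f(V|\tV)=O(R^{j-3}e)$. The relative quantities are
\begin{gather*}
\hat G=G(V)-G(\tV),\qquad\hat\eta=\eta(V|\tV),\\
\hat Q=Q(V)-Q(\tV)-\eta'(\tV)\hat G,\qquad\hat\Sigma=\Sigma(V|\tV).
\end{gather*}
In particular $|\hat G_1|^2\le Ce$, $|\hat G_2|^2\le CRe$, $\hat\eta^0=\hat\Sigma^0=ab$, and
\begin{equation}\label{Q0}
\hat Q^0=\tfrac12b^2+\tfrac12\tilde ua^2+\tfrac13a^3+O(Re).
\end{equation}
Suppose that $\tV$ is Lipschitz and $\partial_y(J(\tV+\mathbf e))=\partial_x(G(\tV)+\rr)$, with $\rr_x$ bounded. Using the symmetry of $\eta''G'$ and the relation $\Sigma'=\eta''(V+\mathbf e)$, one obtains
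\begin{equation}\label{rel}
\begin{gathered}
\partial_y(J\hat\eta)-\partial_x\hat Q=\mu_\eta-\kappa\hat\Sigma+\cX,\\
\cX=\eta''(\tV)\big(\tV_x,G(V|\tV)\big)-\eta''(\tV)\big(\rr_x,V-\tV\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{bounds}
If $Y\le C\nu$, then
\[
|\hat\eta^\nu|\le\frac{Ce}{\nu^{3/2}(\nu+R)^{3/2}},\quad
|\hat Q^\nu|\le\frac{Ce}{\nu^{3/2}(\nu+R)},\quad
|\hat\Sigma^\nu|\le\frac{Ce}{\nu^{5/2}(\nu+R)^{1/2}R},
\]
and $Y^{-1}|\eta^\nu_{uu}|+Y^{-1/2}|\eta^\nu_{uv}|+|\eta^\nu_{vv}|\le C\nu^{-3}$ at $\tV$.
\end{lemma}
\begin{proof}
Let $R\le C\nu$. By \eqref{lim}, $|\eta^\nu_{vv}|\le C\nu^{-3}$. Since $\eta^\nu$ is even in $v$, $|\eta^\nu_{uv}|\le C\nu^{-4}|v|\le C\nu^{-3}R^{1/2}$. The symmetry of $\eta''G'$ then gives $|\eta^\nu_{uu}|\le C\nu^{-3}R$. Taylor's formula and \eqref{lim} give all the claims. If $R/\nu$ is large, then $e\approx R^3$. By \eqref{airy}, $|\eta^\nu|\le C$, $|Q^\nu|\le CR^{1/2}$ and $|\Sigma^\nu|\le C\nu^{-5/2}R^{3/2}$. The subtracted linear terms are bounded by \eqref{lim}.
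\end{proof}

The model has the entropies $P_3=\frac12v^2+\frac16u^3$ and $P_4=\frac12uv^2+\frac1{12}u^4$. Their production at strong shocks is too large for our purpose, so we truncate them at amplitude $\nu$.

\begin{lemma}\label{poly}
For small $\nu$ and $j=3,4$ there are entropies $\eta_j=\nu^j\sum_{i=1}^4c_{ji}\eta^{i\nu}$, with $|c_{ji}|\le C$, such that for $Y\le C\nu$
\[
\hat\eta_j=P_j(V|\tV)+O\big(\min(1,\tfrac R\nu)R^{j-3}e\big),\quad
\hat\Sigma_j=(\partial_uP_j)(V|\tV)+O\big(\min(1,\tfrac R\nu)R^{j-4}e\big).
\]
\end{lemma}
\begin{proof}
Choose the coefficients so that $\alpha$ and $\alpha_\sigma$ agree on $\sigma=0$ with $P_j(\sigma,\vartheta)$ and $\partial_\sigma P_j(\sigma,\vartheta)$ up to $O(\vartheta^4)$. After normalization, the matrix of these four conditions tends to the invertible matrix with columns $(1,i^{-1},i^{-3},i^{-4})$. By the equations for $\alpha,\beta$, the function $\nu^{-j}\eta_j(\nu u,\nu^{3/2}v)-P_j$ has order $j+1$. It is bounded in $C^\infty_{loc}$ by \eqref{lim}. This proves the claim for $R\le C\nu$. For larger $R$ use Lemma \ref{bounds}.
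\end{proof}

One more entropy is needed. Let $\chi$ be a smooth decreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a small constant $c_1$ put
\[
\eta^s=-3\int_0^{\nu_0}\Big(1-\chi\Big(\frac\nu{c_1Y}\Big)\Big)\nu\,\eta^\nu\,d\nu,
\]
and define $Q^s$, $\Sigma^s$, $\cX^s$ and $\mu^s$ by the same integral. Lemmas \ref{shock} and \ref{bounds} give
\begin{equation}\label{sing}
\begin{gathered}
|\hat\eta^s|\le CR^{-1}e,\qquad|\hat Q^s|+Y|\partial_Y\hat Q^s|\le CR^{-1/2}e,\\
|\hat\Sigma^s|+|\partial_Y\hat\eta^s|\le CY^{-1/2}R^{-3/2}e,\qquad|\mu^s|\le CY^{-3/4}\mu.
\end{gathered}
\end{equation}
For $|K|\le CY$ define
\[
\cT=\tfrac{13}6K(b\hat G_1-a\hat G_2)+(a\hat Q^0-\hat G_1\hat\eta^0)+\tfrac12(b\hat Q^s-\hat G_2\hat\eta^s).
\]
Then $|\cT|\le CRe$.

\begin{lemma}\label{pos}
Given $C'$, one can choose $c_1$ so that $\cT\ge cRe$ whenever $R$ is small and one of the following holds:
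\begin{itemize}
\item[(i)] $Y/R$ is small;
\item[(ii)] $K\ge Y/C'$, and $|\tilde u+K|/Y+|\tilde v|/Y^{3/2}$ is small.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the model entropy.} Let $t_1\le t_2\le\cdots$ be the real roots of $\Pi(t)=t^3/3-ut+v$. This polynomial is the Lax symbol of the model, cf.\ \cite{KG}. Put
\[
\eta^a=\sum_i(-1)^{i-1}\Big(\frac{t_i^4}4-\frac{ut_i^2}2\Big),\qquad
Q^a=\sum_i(-1)^{i-1}\Big(\frac{ut_i^3}6-\frac{t_i^5}{10}\Big).
\]
For large $T$, $\eta^a$ differs from $\frac12\int_{-T}^T|\Pi|\,dt$ by an affine function. So $\eta^a$ is convex and even in $v$, and $\eta^a\ge\eta^a(u,0)=\frac32u_+^2$. Also $\eta^a_{vv}=\int\delta_0(\Pi)\,dt$, where $\delta_0$ is the Dirac mass. Differentiation shows that $(\eta^a-u^2/2,\,Q^a-uv)$ is a $C^1$ entropy pair of the model. The Airy integral and Fourier inversion give, in distributions,
\[
-3\int_0^\infty\nu\,\partial_v^2\big[\Ai(-u/\nu)\cos(v\nu^{-3/2})\big]d\nu=\int\delta_0(\Pi)\,dt.
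\]
An even entropy of the model is determined by $\eta_{vv}$ up to an affine function. Hence this pair is the model version of $(\eta^s,Q^s)$ without cutoffs in $\nu$.

\emph{Step 2: positivity in the model.} For $\tV=0$ and $K=0$, the model value of $\cT$ is
\[
T_0=\tfrac{11}{24}u^4-uv^2+\tfrac12vQ^a-\tfrac14u^2\eta^a.
\]
If $\Pi$ has a single real root $t$ and $\mathsf s=t^2$, then
\[
T_0=\tfrac{11}{24}u^4-\tfrac78u^3\mathsf s+\tfrac{11}{16}u^2\mathsf s^2-\tfrac{17}{90}u\mathsf s^3+\tfrac1{60}\mathsf s^4.
\]
For $u\le0$ all terms are nonnegative. For $u=1$ one has $\mathsf s=4+\mathsf p$ with $\mathsf p\ge0$, and
\[
T_0=\tfrac{49}{360}-\tfrac7{40}\mathsf p+\tfrac1{48}\mathsf p^2+\tfrac7{90}\mathsf p^3+\tfrac1{60}\mathsf p^4
\ge\tfrac{49}{360}-\tfrac{7\sqrt3}{120}>\tfrac1{30}.
\]
If $u=1$ and there are three roots, then $\mathsf s=t_2^2\le1$ and
\[
T_0=\tfrac1{12}+\mathsf s\big(\tfrac14-\tfrac38\mathsf s+\tfrac{19}{90}\mathsf s^2-\tfrac1{30}\mathsf s^3\big)\ge\tfrac1{12},
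\]
because $\frac14-\frac38\mathsf s+\frac8{45}\mathsf s^2>0$. By homogeneity, $T_0\ge c(u^4+|v|^{8/3})$, and $T_0\ge u^4/30$.

For $\tV=(-1,0)$ and $K=1$, the model value of $\cT$ is
\[
T_1=T_0+\tfrac76v^2+\tfrac14\eta^a+\tfrac1{24}(19+16u-14u^2).
\]
Consequently
\[
T_1\ge\begin{cases}\frac76v^2+\frac1{24}(u+1)^2(11u^2-22u+19),&u\le0,\\[1mm]
\frac1{30}u^4-\frac5{24}u^2+\frac{19}{24}>0,&u>0.\end{cases}
\]
So $T_1$ vanishes only at $\tV$, is nondegenerate there, and behaves like $T_0$ at infinity. By scaling, the model satisfies $\cT\ge cRe$ when $\tV=(-K,0)$ and $K\ge Y/C'$.

\emph{Step 3: perturbation.} In this last situation, remove the scales $\nu\lesssim c_1Y$ from the model entropy. If $|a|+|b|^{2/3}\le K/2$, the change of $\cT/(Re)$ is small with $c_1$ by the exponential decay of $\Ai$. Otherwise $e\approx R^3$, and the change is again small, by the bounds for $\Ai,\Ai'$ at $V$ and their decay at $\tV$. Fix $c_1$ so that the lower bound survives.

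Now rescale $(u,v,Y,K,\nu)$ by $(R,R^{3/2},R,R,R)$. By Lemma \ref{bounds}, the integrands of $\hat\eta^s/e$ and $\hat Q^s/e$ are dominated by $C\min(\nu^{1/2},\nu^{-1/2})\,d\nu/\nu$. By \eqref{lim} they differ from their model versions by $o(1)$ as $R\to0$, locally uniformly in $\nu$. If also $Y/R\to0$, dominated convergence gives the limit $T_0$, which proves (i). If $R/Y$ is bounded, the integrands are uniformly continuous in $\tV$, and (ii) follows.
\end{proof}

\section{$L^\infty$ estimates and frequency decomposition}\label{S4}

Consider a flow as in Theorem \ref{T2}, so that $|\delta|\le C\epsilon_0$. Around each sonic point take a box $\cB=\{|x|<x_0,\ 0<y<x_0\}$ with $x_0<h_0/4$ small. If $\epsilon_0$ is small, the flow is uniformly subsonic outside the boxes $\frac14\cB$. It is therefore smooth, with uniform bounds, outside the boxes $\frac12\cB$. Integrals are over $\cB$ unless stated otherwise.

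Let $\bar V$ be the state of $\bar\bu_\delta$, and put
\[
k(x)=-\bar u(x,0),\qquad K=k+\kappa y,\qquad d=\max(-\min k,0)\le C|\delta|.
\]
By (B), $k''\approx1$. Shift $x$ so that $k$ has its minimum at $0$. Then $k'^2\approx k-k(0)$. For $r>0$ let
\[
\cF_r=(v-\bar v)^2+(y+|k|)(u-\bar u)^2+\frac{(u-\bar u)^4+|v-\bar v|^{8/3}}{y+|k|+r}.
\]
This section and the next one prove the following.

\begin{proposition}\label{P}
For every $n\ge1$ there is $r_n>0$ with the following property. Suppose that $r\ge|\delta|^n+\omega^{16/15}$, that $r+|\delta|\le r_n$, and that in every box
\begin{equation}\label{H}
\int_{2\cB}\cF_r\le r^{11/2}.
\end{equation}
Then
\[
\int_{2\cB}\cF_r\le Cr^{221/40},\qquad\cD\le Cr^{181/40},\qquad\|\bu-\bar\bu_\delta\|^2_{L^2(\Omega')}\le C_{\Omega'}r^4.
\]
\end{proposition}

\subsection{Scales}
Define
\begin{gather*}
\tau=(r+|\delta|)^{1/10000},\qquad s=(r+d)^{1/2},\qquad\ell=r^{57/50}s^{1/3},\\
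\lambda=(k^2+\ell^2)^{1/2},\qquad L=\frac\lambda{(\lambda+d)^{1/2}},\qquad Y=y+\lambda,\qquad Z=Y+r.
\end{gather*}
Thus $\lambda$ is $|k|$ cut off at the level $\ell\ll r$, and $L$ is the length over which $\lambda$ varies. One has $c\ell/s\le L\le\lambda^{1/2}$ and $r^{4/3}\le\ell\le r$. Comparing exponents gives
\begin{equation}\label{key}
r^3\ell^{-3/2}+r^2\ell^{-3/4}+r^{75/64}\le C\tau^{50}L,\qquad Z^{4/3}\le CY.
\end{equation}
Let $\xi=\int dx/L$, so that $\partial_\xi=L\partial_x$. A positive function $g$ is \emph{temperate} if $|\partial_\xi^jg|\le C_jg$ for all $j$ and $r^C\le g\le r^{-C}$. Since $|\partial_\xi^jk|\le C_j\lambda$, the functions $\lambda,L,Y,Z$ are temperate.

We use the following conventions. The constants $\epsilon_1,C_0,M$ of Section \ref{S5} are fixed first, then $x_0$, and then the upper bounds for $\epsilon_0$ and $\tau$. Only the bound for $\tau$ depends on $n$. The symbol $o(1)$ denotes a quantity made small by the choice of $x_0,\epsilon_0,\tau$. A constant in front of a positive power of $\tau$ may depend on all earlier choices. A term is \emph{negligible} if it is $O(\tau^j)$ for any prescribed $j$. Since $r\ge|\delta|^n$, it stays negligible after multiplication by a temperate weight. Negligible terms are omitted from the formulas.

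The equations for $\bar V$ and the condition $\bar v(x,0)=0$ give
\begin{equation}\label{bar}
\bar u=-K+O(Y^2),\qquad|\partial_\xi^j\bar u|\le C_jY,\qquad|\partial_\xi^j\bar v|\le C_jY^2.
\end{equation}
Choose $\bar\Phi$ with $\bar\Phi_x=J(\bar V+\mathbf e)$, with second component zero on the wall, and with $\bar\Phi_y-G(\bar V)$ negligible. Put $W=(w,z)=\Phi-\bar\Phi$, normalized by $w(0,x_0)=0$.

\begin{lemma}\label{Linf}
Under the assumptions of Proposition \ref{P}, in $\frac32\cB$,
\[
|w|\le Cr^{5/2},\qquad|z|\le Cr^{5/2}Z^{1/2},\qquad|u-\bar u|\le Cr^{15/16}\ \text{ on }y=0.
\]
\end{lemma}
\begin{proof}
Suppose $\int(|\nabla f|^2+|f_x|^{8/3})\le E\le1$ on the unit square. By \eqref{mor}, the oscillation of $f$ on a square of side $E^{1/2}$ is at most $CE^{1/2}$. Poincar\'e's inequality on the larger dyadic squares then gives $\osc f\le CE^{1/2}\log(2/E)$.

On a rectangle of size $cZ^{3/2}\times cZ$, the function $Z$ is comparable to a constant. Rescale the rectangle to the unit square, and divide $w$ by $Z^{5/2}$ and $z$ by $Z^3$. If $Z\ge4r$, then by \eqref{H} and \eqref{sys} both functions satisfy the above hypothesis with $E\approx(r/Z)^{11/2}$. If $Z\le4r$, use \eqref{mor} directly. In both cases
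\[
Z^{-5/2}\osc w+Z^{-3}\osc z\le C(r/Z)^{13/5}.
\]
Sum over dyadic values of $Z$, from the top of the box for $w$ and from the wall for $z$. This gives the first two bounds.

On the wall $w_x=u-\bar u$, and \eqref{omega} gives $w_x(x+h)-w_x(x)\le Ch^{3/5}+\omega$. Averaging over $(x-h,x)$ and over $(x,x+h)$ yields $|w_x|\le Cr^{5/2}/h+Ch^{3/5}+\omega$. Take $h=r^{25/16}$.
\end{proof}

\subsection{The comparison flow}
Take an even kernel whose Fourier transform is in $C_c^\infty$ and equals $1$ near $0$. For $|\iota|\le\frac14$, let $S_\iota$ be convolution in $\xi$ with this kernel at the scale $\tau^{1+\iota}$, cut off smoothly to $|\xi|\le\tau^{1/2}$. The cutoff is a negligible change. These operators act at fixed $y$, and they are bounded on $L^p$ with temperate weights. Up to negligible terms they have the usual properties:
\begin{itemize}
\item $S_\iota S_{\iota'}=S_\iota$ for $\iota<\iota'$;
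\item the bound for $\partial_\xi S_\iota$ is $C\tau^{-1-\iota}$, and $\|(1-S_\iota)f\|\le C\tau^{1+\iota}\|\partial_\xi f\|$;
\item commuting $S_\iota$ with a coefficient whose $\xi$-derivatives are bounded by a temperate weight gains the factor $\tau^{1+\iota}$;
\item if each $\xi$-derivative of $f$ costs at most $C\tau^{-1-\iota}$, then $S_{\iota'}f=f$ for $\iota'>\iota$.
\end{itemize}
Put $S=S_0$ and
\[
V_\iota=\bar V+J^{-1}\partial_xS_\iota W,\qquad\tV=V_0,\qquad\rr=\partial_y(\bar\Phi+SW)-G(\tV).
\]
The notation of Section \ref{S3} now refers to this $\tV$ and to $Y=y+\lambda$. The residual $\rr$ is a Reynolds stress, as in \cite{CET}. The high frequency part $W^h=(w^h,z^h)=W-SW$ satisfies
\begin{equation}\label{Wh}
W^h_x=J(a,b),\qquad W^h_y=\hat G-\rr,\qquad z^h=b=\tilde v=0\ \text{ on }y=0.
\end{equation}
It is negligible outside $\frac34\cB$, where the flow is smooth. So only the wall contributes boundary terms. Lemma \ref{Linf} and \eqref{key} give
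\begin{equation}\label{low}
Y^{-1}|\partial_\xi^j(u_\iota-\bar u)|+Y^{-3/2}|\partial_\xi^j(v_\iota-\bar v)|\le C_j\tau^{48-(1+\iota)j}.
\end{equation}
Together with \eqref{bar} this shows
\begin{equation}\label{til}
\tilde u=-K+o(Y),\quad\tilde v=o(Y^{3/2}),\quad L\tilde u_x=-Lk'+o(Y),\quad L\tilde v_x=O(Y^{3/2}).
\end{equation}
The energy density and two auxiliary quantities are
\[
\cE=e_0+\frac{Re}Z,\qquad|\rr|_Z^2=\rr_1^2+\frac{\rr_2^2}Z,\qquad\cP=e_0+L^2|\rr_x|_Z^2.
\]
Since $e_0\ge Ye/R$, one has $e\le(Z/Y)^{1/2}\cE$. By \eqref{til} and Lemma \ref{bounds}, the remainders in \eqref{rel} satisfy
\begin{equation}\label{X}
|\cX^0|\le\frac{CZ^{1/2}}{LY^{1/2}}\cP,\qquad
|\cX^\nu|\le\frac{CZ^{1/2}}{L\nu^3}\cP\ \ (Y\le C\nu),\qquad
|\cX^s|\le\frac{CZ^{1/2}}{LY}\cP.
\end{equation}
For $f=S_\iota w$, or a difference of two such functions, and a temperate $g(x)$, we also have
\begin{equation}\label{ell}
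\int_{\{k\le\ell\}}g\lambda f_x^2\le C\tau\int g(yf_x^2+f_y^2).
\end{equation}
Indeed, apply \eqref{unc} to $f_x$ with $h=\lambda/\tau$, and note that $\lambda^3/L^2\le C(r+|\delta|)^2$ where $k\le\ell$. Since $K\ge cY-C\lambda\mathbf 1_{\{k\le\ell\}}$, this means that low frequencies behave elliptically even inside the pocket.

\begin{lemma}\label{res}
Let $g(x)$ be temperate and $\cI=\int g\cE$. Let $\Theta\ge1$ be temperate and bounded, and let $|\partial_\xi^jf|\le C_jg$. Then
\begin{gather}
\int g\Theta|\rr|_Z^2\le C\int g\Theta\cE,\qquad\int g\cP\le C\tau^{-3}\cI,\label{r1}\\
\Big|\int f\rr_1b\Big|+\Big|\int f\rr_2a\Big|+\Big|\int fL\rr_{1,x}b\Big|+\Big|\int fL\rr_{2,x}a\Big|\le C\tau^{1/2}\cI.\label{r2}
\end{gather}
For small $\tau$ the first constant does not depend on $g$ and $\Theta$.
\end{lemma}
\begin{proof}
For $0<\iota\le\frac14$ let $(a',b')=V_\iota-V_{-\iota}$ and $\mathsf m(\iota)=\int g(b'^2+Ya'^2)$. We first show that this middle band is small. Take $\iota<\iota'<\iota''$, and put
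\[
\Delta=S_\iota-S_{-\iota},\qquad(w',z')=\Delta W,\qquad V^-=V_{-\iota'},\qquad\mathcal M=\cI+\mathsf m(\iota'').
\]
Expand $G(V)$ at $V^-$. The operator $\Delta$ annihilates $G(V^-)$ and $G(\bar V)$. In the linear term it allows $V$ to be replaced by $V_{\iota'}$. Replace $G'(V^-)$ by $G'(\bar V)$ using \eqref{low}, and commute $\Delta$ with $G'(\bar V)/(JL)$. This gives
\[
\partial_y(w',z')=G'(\bar V)(a',b')+\mathsf l+\mathsf n,\qquad\mathsf n=\Delta G(V|V^-),
\]
where $\int g(\mathsf l_1^2+\mathsf l_2^2/Y)\le C\tau^{2-2\iota}\mathsf m(\iota'')$. Since $G_1-v$ and $G_2$ have orders $\frac52$ and $2$,
\begin{equation}\label{n}
\begin{split}
Y^{1/2}|G_1(V|V^-)|+Y|G_2(V|V^-)|&+|G(V|V^-)|_Z^2\\
&\le C\big(\cE+(\tilde v-v^-)^2+Y(\tilde u-u^-)^2\big).
\end{split}
\end{equation}
Hence $\int g(Y^{1/2}|\mathsf n_1|+Y|\mathsf n_2|+w_y'^2)\le C\mathcal M$. As $z'=0$ on the wall,
\[
\int g(z'_xw'_y-z'_yw'_x)=-\int g_xz'w'_y\le C\tau^{3/4}\mathcal M.
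\]
On the left, $\mathsf l$ contributes at most $C\tau^{3/4}\mathcal M$. By \eqref{low}, $\mathsf n$ contributes at most $C\tau^{48}\mathcal M$. What remains is $\int g(b'^2+Ka'^2)+o(1)\mathsf m(\iota)$. Thus \eqref{ell} gives
\[
\mathsf m(\iota)\le C\tau^{3/4}\big(\cI+\mathsf m(\iota'')\big).
\]
Since $\mathsf m(\frac14)\le r^{-C}$, iteration over finitely many indices yields $\mathsf m(\iota)\le C\tau^{3/4}\cI$ for each $\iota<\frac14$.

Now $\rr=S[G(V)-G(\bar V)]-[G(\tV)-G(\bar V)]$. The same expansion with $\iota'=\frac18$ gives
\[
\rr=\mathsf l+SG(V|V^-)-G(\tV|V^-),\qquad\int g(\mathsf l_1^2+\mathsf l_2^2/Y)\le C\tau^2\mathsf m(\tfrac16),
\]
and $G(\tV|V^-)$ also obeys \eqref{n}. Since $\rr=S_{1/16}\rr$, this proves \eqref{r1}. For the same reason, $(a,b)$ can be replaced in \eqref{r2} by $V_{1/8}-\tV$. Move the $x$-derivative off $\rr$, at the cost of $\tau^{-9/8}$. The term $\mathsf l$ then gives at most $C\tau^{-1/8}\mathsf m(\frac16)$. The other two terms give at most $C\tau^{46}\cI$, by \eqref{n} and \eqref{low}.
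\end{proof}

\section{Energy estimates}\label{S5}

Put $r_*=r+\lambda-k$, which is temperate and comparable to $r+\max(-k,0)$. Let $\varpi=r_*\phi(K/r_*)$, where $\phi$ is smooth and nondecreasing, $\phi(t)=2$ for $t\le1$ and $\phi(t)=t$ for $t\ge3$. Then $\varpi\approx Z$. Where $K\ge r_*$, one has $K\approx Y\approx Z$. Where $K\le r_*$, $\varpi$ does not depend on $y$.

For a small $\epsilon_1$ and a large $M$ let $\Theta=\Theta_0(\varpi/r_*)$. Here $\Theta_0(t)=t^{\epsilon_1}$ for $t\le M$, $\Theta_0$ is constant for $t\ge2M$, and $0\le t\Theta_0'\le\epsilon_1\Theta_0$.

\subsection{Energy estimate for the subsonic region and for large deviations}

\begin{lemma}\label{sub}
There are constants $\epsilon_1,C_0,C$, independent of $M$, such that with $\cN=\{K\le C_0r_*\}$, for any temperate $g(x)$ and small $\tau$,
\[
\int g\Theta\cE\le C\int_{\cN}ge_0+\tau\int gL\,d\mu.
\]
\end{lemma}
\begin{proof}
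Let $W^\sharp=(w^\sharp,z^\sharp)=W^h+\int_0^y\rr\,dy$. Then $W^\sharp_y=\hat G$, and $z^\sharp=0$ on the wall. Moreover
\[
\int_0^y\rr\,dy=SW\big|_0^y-\int_0^y\big(G(\tV)-G(\bar V)\big)dy.
\]
By Lemma \ref{Linf}, both this vector and $W^\sharp$ have components bounded by $C\Xi Z^{-1/2}$ and $C\Xi$, where $\Xi=r^{5/2}(Z^{1/2}+\tau^{-1}Z^2/L)$. By \eqref{key},
\begin{equation}\label{Xi}
\Xi\le C\tau^{45}L\min(Y^{3/2},ZY^{3/4}),\qquad\Xi\le C\big((r/Z)^{5/2}+\tau^{45}\big)Z^3.
\end{equation}
Since $\rr=S_{1/16}\rr$, it follows that
\begin{equation}\label{mis}
|w^\sharp_x-Ja|\le C\tau^{43}Y,\qquad|z^\sharp_x-Jb|\le C\tau^{43}Y^{3/2}.
\end{equation}

Put $\fa=g\Theta/\varpi$, $f=\frac{13}6\fa K$ and $\cI_\Theta=\int g\Theta\cE$. Test \eqref{rel} for $\eta^0$ with $\fa w^\sharp$, and for $\eta^s$ with $\frac12\fa z^\sharp$. There are no wall terms, because $b=z^\sharp=0$ there. Add the identity for the Jacobian of $W^h$, which by \eqref{Wh} reads
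\begin{equation}\label{jac}
\int fJ(b\hat G_1-a\hat G_2)=\int fJ(b\rr_1-a\rr_2)+\int z^h\big(f_yJa-f_x(\hat G_1-\rr_1)\big).
\end{equation}
The main terms add up to $\int\fa J\cT$. By \eqref{til}, Lemma \ref{pos}(ii) applies outside $\cN$. In $\cN$, either Lemma \ref{pos}(i) applies or $Re\le CYe_0$. Hence
\[
\int\fa J\cT\ge c\,\cI_\Theta-C(C_0)\int_{\cN}ge_0,
\]
with $c$ independent of $\epsilon_1$ and $C_0$. The other terms fall into four groups.

(1) The measures contribute at most $C\int\fa\Xi Y^{-3/4}d\mu\le C\tau^{45}\int gL\,d\mu$, by \eqref{sing} and \eqref{Xi}.

(2) Consider the errors \eqref{mis}, and the terms with $\fa_x$, $Y_x\partial_Y\hat Q^s$, $\hat\Sigma^0$, $\cX^0$ and $\cX^s$. By \eqref{sing}, \eqref{X}, \eqref{Xi} and $L\le Y^{1/2}$, they contribute at most $C\tau^{43}\int g(\cE+\cP)$. This is $o(1)\cI_\Theta$ by \eqref{r1}. The first term on the right of \eqref{jac} is $o(1)\cI_\Theta$ by \eqref{r2}. So is the term with $f_x$, because $\int g(z^h/L)^2\le C\tau\int gb^2$.

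(3) Consider the terms with $\fa_y$, $\hat\Sigma^s$, $\partial_Y\hat\eta^s$ and $f_y$ outside $\cN$, where $Y\approx Z\ge cC_0r$. The first three are bounded by
\[
C\fa\,\Xi Z^{-2}e\le C(C_0^{-5/2}+\tau^{45})g\Theta\cE.
\]
Here $f=\frac{13}6g\Theta$, so $|f_y|\le C\epsilon_1g\Theta/Z$. Since $z^h=0$ on the wall, Hardy's inequality in $y$ and \eqref{r1} give
\[
\int g\Theta Z^{-3}(z^h)^2\le C\int g\Theta Z^{-1}(\hat G_2-\rr_2)^2\le C\cI_\Theta.
\]
So the term with $f_y$ is at most $C\epsilon_1\cI_\Theta$. Fix $\epsilon_1$ small and $C_0$ large to absorb this group.

(4) In $\cN$ the same four terms are bounded by
\[
C\fa\Big(Ye+\frac{|z^\sharp|+|z^h|}y(Ye)^{1/2}\Big),
\]
since $\fa_y\ne0$ only where $Y\approx Z$. Each vertical section of $\cN$ is an interval starting at the wall, on which $\fa\approx g/r_*$. Hardy's inequality gives $\int_{\cN}\fa y^{-2}(|z^\sharp|+|z^h|)^2\le C\cI_\Theta$. Finally $Ye\le\epsilon Re+C_\epsilon Ye_0$ for every $\epsilon>0$. So this group is bounded by an arbitrarily small multiple of $\cI_\Theta$ plus $C\int_{\cN}ge_0$.
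\end{proof}

\subsection{Energy estimate across the supersonic pocket}\label{pocket}

\begin{lemma}\label{hi}
One has $\int\cE\le Cr^{221/40}$ and $\mu(\cB)\le Cr^{181/40}$.
\end{lemma}
\begin{proof}
\emph{Step 1: the weight.} Let $\ft$ be a smooth nonincreasing function of $k/\ell$, equal to $\frac{21}{20}$ for $k\le-\ell$, to $1$ for $k=0$, and to $-\frac72$ for $k\ge\ell$. We choose a temperate weight $B(x)$ and a cutoff $\chi_*(x)\in[0,1]$ such that $\varkappa=-LB'/B$ is bounded independently of $M$, and
\begin{equation}\label{wt}
\varkappa\ge c,\qquad\varkappa\big((1-\ft)k+\ell\chi_*\big)-Lk'\ge c\lambda\qquad\text{where }k\le4Mr.
\end{equation}
Let $N$ be a large constant. If $k(0)>\ell$, take $\varkappa=N$, $\chi_*=0$ and $B(x_0)=1$.

If $k(0)\le\ell$, let $x_*>0$ be the point where $k=2\ell$, and set $B(x_*)=1$. Take $\varkappa=N$ for $x\le x_*$, then $\varkappa=Lk'/(4k)$ until $k=4Mr$, and $\varkappa=-L'$ after that. Each transition is made smoothly over the following unit $\xi$-interval. Let $\chi_*$ be a bump function of $\xi$, of fixed width and centered at $x_*$. We can arrange that $\chi_*=1$ on $\{|k|\le\ell\}$, except on the part with $x<0$ when $d\ge2\ell$. On that part $-Lk'\ge c\lambda$. For $x\ge x_*$ one has $Lk'\approx k$ and $\frac92\cdot\frac14>1$. Elsewhere \eqref{wt} holds because $N$ is large.

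Put $g=B/L$. In both cases,
\begin{equation}\label{Bg}
B\ge c_M(\ell/r)^{1/4},\qquad g\ge c_M(\ell/r)^{1/4}s/r,\qquad\int g\chi_*\,dx\le C.
\end{equation}

\emph{Step 2: the momentum identity.} Test \eqref{rel} for $\eta^0$ with $BJ$. The factor $J$ cancels the term $\kappa\hat\Sigma^0$. By \eqref{Q0}, \eqref{til} and \eqref{r2},
\begin{equation}\label{mom}
\int BJ\,d\mu+\int g\Big[\varkappa\Big(\frac{b^2}2-\frac{Ka^2}2+\frac{a^3}3\Big)-\frac{Lk'a^2}2\Big]=o(1)\int g\cE.
\end{equation}

\emph{Step 3: two more identities.} Let $\chi_M=\chi(K/(Mr_*))$. On its support $k\le4Mr$ and $Z\le CMr_*$. Define
\[
d_0=-\ft\,\tilde u(x,0)-\ell\chi_*,\qquad
f_3=g\varkappa\chi_M\Big(\frac9{10}y+\frac{d_0}\kappa\Big),\qquad
f_4=\frac{29}{20}\,\frac{g\varkappa\chi_M}\kappa.
\]
Test \eqref{rel} for the entropy $\eta_j$ of Lemma \ref{poly} with $f_j$, taking
\[
\nu\approx M^2(r^{15/16}+\lambda-k).
\]
More precisely, use a partition of unity by unit $\xi$-intervals, with $\nu$ constant on each, and sum. On each interval the identity has the form
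\begin{equation}\label{aux}
\int\big(f_{j,y}J\hat\eta_j-\kappa f_j\hat\Sigma_j\big)+\int_{y=0}f_j\hat\eta_j\,dx
=\int\big(f_{j,x}\hat Q_j-f_j\cX_j\big)-\int f_j\,d\mu_{\eta_j}.
\end{equation}
On the support of $\chi_M$ one has $Z\le C\nu/M$ and $|f_j|+L|f_{j,x}|\le Cg\nu^{4-j}$. By \eqref{key}, and since $\lambda^{5/4}\le Cd^{3/4}L$ where $k\le-\ell$,
\[
\nu^{5/4}\le C\tau^{50}L,\qquad\nu^{1/4}(Z/Y)^{1/2}\le C_M.
\]
By Lemmas \ref{shock} and \ref{bounds} and by \eqref{X}, the right side of \eqref{aux} is therefore at most
\[
C\int g\nu^{3/2}L^{-1}(e+\cP)+C\int g\nu^{5/4}d\mu\le\tau\int g\cE+\tau\int B\,d\mu.
\]

\emph{Step 4: the interior terms.} Add \eqref{mom} and the two identities \eqref{aux}. Where $K\ge Mr_*$, all interior integrands are $O(g\cE)$. Where $K\le Mr_*$, use Lemma \ref{poly} and \eqref{til}. Up to $(C/M+o(1))\cE$, the coefficient of $g\varkappa$ is
\begin{multline*}
\Big(\frac{b^2}2-\frac{Ka^2}2+\frac{a^3}3\Big)+\frac9{10}\Big(\frac{b^2}2-\frac{Ka^2}2+\frac{a^3}6\Big)-\Big(\frac9{10}\kappa y+d_0\Big)\frac{a^2}2\\
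-\frac{29}{20}\Big(\frac{b^2}2-Ka^2+\frac{a^3}3\Big)
=\frac9{40}b^2+\Big(\frac{\kappa y}{20}+\frac{k-d_0}2\Big)a^2.
\end{multline*}
The cubic terms have cancelled. Moreover $k-d_0=(1-\ft)k+\ell\chi_*+o(\lambda)$. By \eqref{wt}, these terms together with $-gLk'a^2/2$ are at least $cge_0$.

\emph{Step 5: the wall terms.} On the wall, within the support of $\chi_M$, Lemma \ref{Linf} and \eqref{low} give $|a|+|\tilde u|\le C\nu/M$. This is the only use of $\omega$. Apply Lemma \ref{poly} with $|\tilde u|$ in place of $Y$. Apart from the term with $\ell\chi_*$, the wall integrand is
\[
\frac{g\varkappa\chi_M}{12\kappa}\,a^2\Big[\frac{29}{20}a^2+\Big(\frac{29}5-2\ft\Big)\tilde ua+6\Big(\frac{29}{20}-\ft\Big)\tilde u^2+O\Big(\frac{a^2+\tilde u^2}M\Big)\Big].
\]
The reduced discriminant of the quadratic form is $\ft^2+\frac{29}{10}\ft-\frac{841}{200}$. It is negative at $\ft=\frac{21}{20}$ and at $\ft=-\frac72$, and hence in between. So the bracket is at least $c(a^2+\tilde u^2)$ for large $M$. The remaining term is $O(g\chi_M\chi_*\ell a^2(|a|+|\tilde u|))$. Thus the whole wall integrand is at least $-Cg\chi_*\ell^4$.

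\emph{Step 6.} Take $M\ge C_0$, and note that $\Theta\ge M^{\epsilon_1}$ where $K\ge Mr_*$. Steps 2--5 and \eqref{Bg} give
\[
\int B\,d\mu+\int_{\cN}ge_0\le C\ell^4+\big(CM^{-\epsilon_1}+o(1)\big)\int g\Theta\cE,
\]
with $C$ independent of $M$. Combine this with Lemma \ref{sub} and fix $M$ large. Then $\int B\,d\mu+\int g\cE\le C\ell^4$. By \eqref{Bg},
\[
\int\cE\le C\ell^{15/4}r^{5/4}s^{-1}\le Cr^{221/40},\qquad\mu(\cB)\le C\ell^{15/4}r^{1/4}\le Cr^{181/40}.\qedhere
\]
\end{proof}

\subsection{Energy estimate for the low frequencies}

\begin{proof}[Proof of Proposition \ref{P}]
The bound for $\cD$ follows from Lemmas \ref{shock} and \ref{hi}. Let $(a^\flat,b^\flat)=\tV-\bar V$ and $e^\flat=(b^\flat)^2+Y(a^\flat)^2$. Let $\zeta$ be $\varphi-\bar\varphi_\delta$ minus the functions $w^h$, each cut off near the outer boundary of its box. Test the difference of the two mass equations with $\zeta\,\mathsf E$, where $\mathsf E=\exp(-\epsilon(|x_1|-T)_+)$, $T$ is large and $\epsilon$ is small.

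Outside the boxes both flows are uniformly subsonic, so
$(\rho\bu-\bar\rho\bar\bu_\delta)\cdot\nabla\zeta\ge c|\bu-\bar\bu_\delta|^2$.
The fluxes agree up to a negligible error. So in the term with $\nabla\mathsf E$ we may subtract from $\zeta$ its mean on each cross section, and Poincar\'e's inequality absorbs this term.

In a box, the integrand with respect to $dx\,dy$ is $\Gamma J$ times
\[
\big(G_1(\tV)-G_1(\bar V)+\rr_1\big)(b^\flat+b)-a^\flat\big(G_2(\tV)-G_2(\bar V)+\hat G_2\big).
\]
We have $|\hat G_2|\le C(Ye_0)^{1/2}+Ce_0/Y$, and $|a^\flat|\le Y$ by \eqref{low}. Hence for any $\epsilon'>0$ this expression is at least
\[
(b^\flat)^2+K(a^\flat)^2-(\epsilon'+o(1))e^\flat-C_{\epsilon'}(e_0+\rr_1^2).
\]
Use \eqref{ell} and \eqref{r1} with $g=1$, and then Lemma \ref{hi}. We obtain
\[
\sum_{\cB}\int e^\flat+\int_{\Omega\setminus\bigcup\cB}\mathsf E\,|\bu-\bar\bu_\delta|^2\le C\sum_{\cB}\int\cE\le Cr^{221/40}.
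\]
By \eqref{low}, $\cF_r\le C(\cE+e^\flat)$ in $\cB$. In $2\cB\setminus\cB$ one has $\cF_r\le C|\bu-\bar\bu_\delta|^2$. This proves the first bound. The last one follows from $|V-\bar V|^2\le C\ell^{-1}(\cE+e^\flat)$ and $\ell\ge r^{4/3}$.
\end{proof}

\section{Decay rate of the wave drag}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\cF_{r/2}\le2\cF_r$ and $\frac{221}{40}>\frac{11}2$. After decreasing $r_n$, Proposition \ref{P} therefore shows that \eqref{H} for $r$ implies \eqref{H} for $r/2$.

Fix $r_0=r_1/2$. For small $\epsilon_0$, \eqref{H} holds with $r=r_0$, and $|\delta|+\omega^{16/15}\le r_0$ by \eqref{omega2}. Proposition \ref{P} with $n=1$ then gives a uniform bound for $\cD$. So in proving \eqref{main} for a given $n$ we may assume $2|\delta|\le r_n$.

Apply Proposition \ref{P} to $r=2^{-i}r_0$ for as long as $r\ge|\delta|^n+\omega^{16/15}$. Use the exponent $1$ while $r\ge|\delta|+\omega^{16/15}$, and the exponent $n$ afterwards. If $\omega^{16/15}\ge|\delta|$, the first stage already suffices. Otherwise $r\le2|\delta|$ in the second stage, and we may assume $3|\delta|\le r_n$ as before. In either case the conclusions of the proposition hold for some $r\le4(|\delta|^n+\omega^{16/15})$, or for arbitrarily small $r$ if $\delta=\omega=0$. Since $\frac{16}{15}\cdot\frac{181}{40}>\frac{24}5$, this proves \eqref{main}.
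\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In case (i), choose $h_0$ so small that $Ch^\alpha\le h^{3/5}$ for $h\le2h_0$. Then $\omega=0$. The statement on single shocks follows because $\cD\approx\int_{\mathcal J}|[\bu]|^3d\mathcal H^1$. In case (ii), \eqref{omega2} gives $\omega^{24/5}=o(\delta^4)$, and we take $n=5$.
\end{proof}

\end{document}
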